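\documentclass[12pt]{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\clspn}{\overline{span}}

\begin{document}

\title[Hecke $C^*$-algebras and states]
{Hecke $C^*$-algebras, semidirect products, and states}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 46L55; Secondary 20C08}

\keywords{Hecke algebra, full crossed product, Morita equivalence,
positive functional}

\begin{abstract}
Let $G=N\rtimes Q$ be a locally compact group with a compact open
subgroup $H=M\rtimes R$, where $M$ is normal in $N$ and $R$ is normal
in $Q$. Kaliszewski, Landstad, and Quigg proved that the closure of the
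Hecke algebra in $C^*(G)$ is Morita-Rieffel equivalent to the crossed
product of an explicit ideal of $C^*(N)^R$ by $Q/R$. We give a short
proof of their whole theorem. Its analytic content is that
$C^*(N)^R\times Q/R$ embeds as a corner of $C^*(G)$. This has been
proved by inducing representations through a Hilbert module, and by
duality for maximal coactions. Here it follows from one formula, which
extends each state of the first algebra to the second.
\end{abstract}

\maketitle

\section*{Introduction}

When $H$ is a compact open subgroup of a locally compact group $G$, the
compactly supported $H$-bi-invariant functions on $G$ form a
$*$-algebra under convolution, the \emph{Hecke algebra} of $(G,H)$.
The Schlichting completion \cite{tza,hecke} presents the Hecke algebra
of any Hecke pair in this way. Its closure in $A=C^*(G)$ is the corner
$p_HAp_H$, where $p_H$ is the characteristic function of $H$.

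In \cite{klq}, Kaliszewski, Landstad, and Quigg studied this corner
when
\begin{equation}\label{setup}
G=N\rtimes Q,\qquad H=M\rtimes R,\qquad
M\vartriangleleft N,\qquad R\vartriangleleft Q.
\end{equation}
According to their main result \cite[Theorem~4.1]{klq}, $p_HAp_H$ is
Morita-Rieffel equivalent to $I\times_\beta Q/R$ for an explicitly
described ideal $I$ of $C^*(N)^R$. Our purpose is to give a simpler
proof of all four parts of that theorem.

The difficulty is a comparison of norms. There is a natural
homomorphism $\theta$ from the full crossed product
$D=C^*(N)^R\times_\beta Q/R$ onto a corner of $A$, and one has to show
that it is injective, without any amenability hypothesis. We know of
three ways to get this from the literature.

In \cite[Proposition~3.1]{klq}, the averaging map
$\Phi\colon C^*(N)\to C^*(N)^R$ is used to build a Hilbert module. Each
representation of $D$ is induced through this module to a covariant
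pair for $A$, the result is compressed to the corner, and a unitary is
constructed which identifies the compression with the original
representation. In \cite[Corollary~5.1]{kq}, Kaliszewski and Quigg show
instead that the corner carries a maximal coaction of $Q/R$, and apply
a faithfulness criterion derived from crossed-product duality. Finally,
one can apply to $\Phi$ the theorem that full crossed products are
functorial for equivariant completely positive maps. That theorem then
carries the whole difficulty; it is obtained in
\cite[Theorem~4.9]{bew} within the theory of correspondence functors.

Our proof uses no induced representations, coactions, or
correspondences. We extend a state $\omega$ of $D$ to $A$ by the formula
\[
f\longmapsto\omega\Bigl(\int_Q\Phi(f(s))u_s\,ds\Bigr),
\qquad f\in C_c(Q,C^*(N)),
\]
where $u_s$ is the canonical unitary attached to $sR$. This functional
is visibly bounded for the $L^1$-norm and agrees with $\omega$ on the
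generators. So the only thing to check is positivity, and that holds
because an average of positive matrices is positive.

Section~\ref{prelim} fixes conventions and lists the textbook facts we
use. In Section~\ref{crossed} we prove that $\theta$ is an isomorphism,
for an arbitrary coefficient algebra. The main theorem
(Theorem~\ref{main}) is deduced in Section~\ref{hecke crossed}, and
Section~\ref{example} illustrates it in a familiar case. No result of
\cite{klq}, \cite{kq}, or \cite{bew} is used in the proofs.

The statements proved here, and the plan of reducing the theorem to the
injectivity of $\theta$, are due to \cite{klq}; the case $R=Q$ of that
injectivity is due to Rosenberg \cite{rosenberg}. The principle that
positivity governs the passage from a corner to the whole algebra goes
back to Rieffel \cite{rieffel}, and was applied to Hecke algebras in
\cite[Section~5]{hecke}. Extending a state by composing it with an
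expectation is also a standard device. What we contribute is the
observation that this device, used at the level of $L^1$, makes the
constructions above unnecessary. For semidirect-product Hecke pairs
without the normality assumptions, see Laca, Larsen, and Neshveyev
\cite{lln}.

\section{Preliminaries}
\label{prelim}

Haar measures are left invariant, ideals are closed and two-sided, and
crossed products are full. Thus, for an action $\alpha$ of a locally
compact group $Q$ on a $C^*$-algebra $B$, the crossed product
$B\times_\alpha Q$ is the enveloping $C^*$-algebra of $L^1(Q,B)$. We
suppress the canonical maps of $B$ and $Q$ into $M(B\times_\alpha Q)$,
so that $sbs\inv=\alpha_s(b)$, and for $f\in C_c(Q,B)$ we have
$f=\int_Qf(s)s\,ds$ and
\begin{equation}\label{square}
(f^**f)(s)=\int_Q\alpha_{t\inv}\bigl(f(t)^*f(ts)\bigr)\,dt.
\end{equation}

We need three standard facts.

\begin{enumerate}
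\item[(A)] \emph{Every bounded linear functional $\varphi$ on
$L^1(Q,B)$ with $\varphi(f^**f)\ge0$ for all $f$ extends to a bounded
positive functional on $B\times_\alpha Q$.} This is a form of the GNS
theorem. It holds for any Banach $*$-algebra with isometric involution
and a contractive approximate identity, and its enveloping
$C^*$-algebra \cite[2.7.5]{dixmier}.

\item[(B)] \emph{If $p$ is a projection in a $C^*$-algebra $D$, then
$pDp$ is Morita-Rieffel equivalent to $\overline{DpD}$}, by means of
the bimodule $Dp$ \cite{rieffel}.

\item[(C)] \emph{If $(C,T,\beta)$ is an action and $I$ is an invariant
ideal of $C$, then the natural map embeds $I\times_\beta T$ as an ideal
of $C\times_\beta T$} \cite[Chapter~3]{williams}. It is injective
because following it by the homomorphism
$C\times_\beta T\to M(I\times_\beta T)$ coming from $C\to M(I)$ gives
the inclusion of $I\times_\beta T$ in its multiplier algebra.
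\end{enumerate}

\subsection*{Notation}
We write $\clspn$ for closed linear span, $\overline{DpD}$ for the ideal
generated by $p$, and $B^R$ for the algebra of elements of $B$ fixed by
a subgroup $R$ of $Q$.

\section{Crossed products}
\label{crossed}

Throughout this section $(B,Q,\alpha)$ is an arbitrary action,
$A=B\times_\alpha Q$, and $R$ is a compact open normal subgroup of $Q$
with Haar measure $1$.

\subsection*{Compact subgroups}
Put
\[
q=\int_Rr\,dr\in M(A)
\qquad\text{and}\qquad
\Phi(b)=\int_R\alpha_r(b)\,dr\quad\text{for }b\in B.
\]
Then $q$ is a projection commuting with $B^R$, and $\Phi$ is a
contraction of $B$ onto $B^R$ which fixes $B^R$ pointwise. Since $rq=q$
for $r\in R$, and since conjugation by any $s\in Q$ preserves the Haar
measure of $R$, we have
\begin{equation}\label{relations}
qbq=\Phi(b)q,\qquad sq=qs,\qquad \Phi\circ\alpha_s=\alpha_s\circ\Phi.
\end{equation}
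In particular $\alpha$ gives an action $\beta$ of the discrete group
$Q/R$ on $B^R$. Let
\[
D=B^R\times_\beta Q/R=\clspn\{bu_s:b\in B^R,\ s\in Q\},
\]
where $u_s\in M(D)$ is the unitary corresponding to $sR$. The maps
$\sigma(b)=bq$ and $\tau(sR)=sq$ form a covariant pair in $qM(A)q$. Its
integrated form is the homomorphism $\theta\colon D\to qAq$ given by
\begin{equation}\label{theta}
\theta(bu_s)=bsq=b\chi_{sR}\in C_c(Q,B),
\end{equation}
where $\chi_{sR}$ is the characteristic function of $sR$.

\subsection*{Extending states}

\begin{prop}\label{corner}
The map $\theta$ is an isomorphism of $D$ onto $qAq$. In particular,
its restriction $\sigma$ is an isomorphism of $B^R$ onto $B^Rq$.
\end{prop}

\begin{proof}
For $f\in C_c(Q,B)$ put
\[
E(f)=\int_Q\Phi(f(s))u_s\,ds\in D.
\]
The integrand is norm continuous because $u$ is locally constant, and
$E$ extends to a linear contraction of $L^1(Q,B)$ into $D$. By
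\eqref{relations} and \eqref{theta},
\begin{equation}\label{inverse}
\theta(E(f))=qfq
\qquad\text{and}\qquad
E(\theta(bu_s))=bu_s
\end{equation}
for $f\in C_c(Q,B)$, $b\in B^R$, and $s\in Q$. The first identity shows
that the homomorphism $\theta$ has dense range, so it is onto.

Now let $f\in C_c(Q,B)$ be supported in the distinct cosets
$s_1R,\dots,s_kR$, and put $b_i=\int_{s_iR}f(s)\,ds$. By
\eqref{relations} we have $\Phi(\alpha_{t\inv}(b))=u_t^*\Phi(b)u_t$, so
\eqref{square} and the substitution $s\mapsto t\inv s$ give
\begin{equation}\label{positive}
\begin{split}
E(f^**f)
&=\int_Q\int_Qu_t^*\,\Phi\bigl(f(t)^*f(s)\bigr)\,u_s\,ds\,dt\\
&=\sum_{i,j}u_{s_i}^*\,\Phi(b_i^*b_j)\,u_{s_j}.
\end{split}
\end{equation}
The matrix $[\Phi(b_i^*b_j)]$ is the average over $r\in R$ of the
positive matrices $[\alpha_r(b_i)^*\alpha_r(b_j)]$. It is therefore
positive in $M_k(B)$, hence in the $C^*$-subalgebra $M_k(B^R)$, and
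hence in $M_k(D)$. Thus $E(f^**f)\ge0$ in $D$, and by continuity this
holds for all $f\in L^1(Q,B)$.

Consequently, for every state $\omega$ of $D$, fact~(A) extends
$\omega\circ E$ to a bounded functional $\widetilde\omega$ on $A$. The
second identity in \eqref{inverse} gives
$\widetilde\omega\circ\theta=\omega$ on the elements $bu_s$, and so on
all of $D$. Every state of $D$ therefore vanishes on $\ker\theta$, and
$\ker\theta=\{0\}$.
\end{proof}

\begin{rem}
In \cite{klq} and \cite{kq} the compact normal subgroup $R$ need not be
open. We do not need this generality, but the same proof covers it.
Define $q$ and $\Phi$ using the Haar probability measure of $R$, give
$Q/R$ the image of the Haar measure of $Q$, and read the integrals
strictly in the multiplier algebras. Then $E(f)$ is the element
$sR\mapsto\int_R\Phi(f(sr))\,dr$ of $C_c(Q/R,B^R)$, and still
$\theta(E(f))=qfq$. For $x\in C_c(Q/R,B^R)$, the function
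$f(s)=x(sR)$ satisfies $E(f)=x$ and $qfq=f$. Hence $\theta(x)=f$ and
$E(\theta(x))=x$, which replaces the second identity in
\eqref{inverse}. Finally, the functions $f(s)=\sum_ig_i(s)b_i$, with
$g_i\in C_c(Q)$ and $b_i\in B$, are dense in $L^1(Q,B)$, and for them
\eqref{positive} holds with $\int_Qg_i(s)u_s\,ds$ in place of $u_{s_i}$.
\end{rem}

\section{Hecke crossed products}
\label{hecke crossed}

We return to the situation \eqref{setup}. Thus $G=N\rtimes Q$ is a
semidirect product of locally compact groups, $M$ and $R$ are compact
open normal subgroups of $N$ and $Q$ respectively, $R$ normalizes $M$,
and $H=MR$. This is the setting of \cite[Section~4]{klq}, except that we
have no need to assume $\bigcap_{x\in G}xHx\inv=\{e\}$.

Let $B=C^*(N)$, and let $\alpha$ be the action of $Q$ on $B$ coming from
conjugation. We make the usual identification of $A=C^*(G)$ with
$B\times_\alpha Q$, and keep the notation $\Phi$, $\beta$, $D$,
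$\sigma$, $\theta$ of Section~\ref{crossed}. Choose Haar measures on
$N$, $Q$, and $G$ giving $M$, $R$, and $H$ measure $1$. The
characteristic functions of these subgroups are then the projections
\[
p_M=\int_Mm\,dm,\qquad p_R=q,\qquad p_H=p_Mp_R.
\]
Because $N$ and $R$ normalize $M$, the projection $p_M$ is central in
$B$ and belongs to $B^R$. The same is then true of each
$\alpha_s(p_M)=sp_Ms\inv$. Following \cite{klq}, define
\[
p_\infty=\sup\{\alpha_s(p_M):s\in Q\}\in(B^R)^{**},
\qquad
I=\{b\in B^R:p_\infty b=b\}.
\]

\begin{thm}[{\cite[Theorem~4.1]{klq}}]\label{main}
The maps $\theta\colon B^R\times_\beta Q/R\to p_RAp_R$ and
$\sigma\colon B^R\to B^Rp_R$ are isomorphisms, $I$ is a
$\beta$-invariant ideal of $B^R$, and the following hold.
\begin{enumerate}
\item[\textup{(i)}]
$\theta(I\times_\beta Q/R)=p_R\overline{Ap_HA}p_R$.
\item[\textup{(ii)}]
$I=\clspn\{\alpha_s(p_M)B^R:s\in Q\}$.
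\item[\textup{(iii)}]
The image of $I$ under $\sigma$ is
\begin{align*}
\sigma(I)
&=\clspn\{sp_Ms\inv p_RBp_R:s\in Q\}\\
&=\clspn\{sp_Rp_MBp_Rs\inv:s\in Q\}\\
&=\clspn\{sp_Ms\inv p_Rnp_R:s\in Q,\ n\in N\}.
\end{align*}
\item[\textup{(iv)}]
The algebras $p_HAp_H$ and $I\times_\beta Q/R$ are Morita-Rieffel
equivalent.
\end{enumerate}
\end{thm}

\begin{proof}
The two isomorphisms come from Proposition~\ref{corner}. Write
$p_s=\alpha_s(p_M)$.

(ii) Let $J$ be the closed span in question. It is a $\beta$-invariant
ideal, since the $p_s$ are central and are permuted by $\alpha$, and
$J\subset I$ since $p_\infty p_s=p_s$. As $F$ runs through the finite
subsets of $Q$, the projections $p_F=1-\prod_{s\in F}(1-p_s)$ increase
to $p_\infty$. So for $b\in I$ the elements $p_Fb$ of $J$ converge to
$b$ weak* in $(B^R)^{**}$, that is, weakly in $B^R$. A closed subspace
is weakly closed, so $b\in J$.

(i) and (iv). By (C), $I\times_\beta Q/R$ is an ideal of $D$. It
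contains $p_M$, and by (ii) it is densely spanned by the elements
$p_sbu_t=u_sp_Mu_s^*bu_t$ with $s,t\in Q$ and $b\in B^R$. These lie in
the ideal generated by $p_M$, so
\[
I\times_\beta Q/R=\overline{Dp_MD}.
\]
Since $\theta(D)=p_RAp_R$ and $\theta(p_M)=p_H\le p_R$, we have
\[
\theta\bigl(\overline{Dp_MD}\bigr)=p_R\overline{Ap_HA}p_R
\qquad\text{and}\qquad
\theta(p_MDp_M)=p_HAp_H.
\]
The first equality is (i), and the second gives (iv) by (B).

(iii) Recall that $p_R$ commutes with $s$ and $p_s$, and that
$B^Rp_R=p_RBp_R$ by \eqref{relations}. Hence
\[
\sigma(p_sB^R)=p_sp_RBp_R=p_R(p_sB)p_R=sp_Rp_MBp_Rs\inv,
\]
and (ii) yields the first two descriptions. For $n\in N$ the element
$p_sn$ lies in $p_sB$ and depends only on the coset of $n$ modulo the
open subgroup $sMs\inv$. So for $g\in C_c(N)$ the product
$p_sg=\int_Ng(n)p_sn\,dn$ is a finite linear combination of such
elements. Thus $p_sB=\clspn\{p_sn:n\in N\}$, and substituting this in
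$p_R(p_sB)p_R$ yields the third description.
\end{proof}

\begin{rem}
Normality of $M$ in $N$ served only to describe $I$. If it is dropped,
and $I$ is taken to be the invariant ideal
$\clspn\{B^Rp_sB^R:s\in Q\}$, then (i) and (iv) remain true with the
same proof.
\end{rem}

\section{An example}
\label{example}

We close by identifying the objects of Theorem~\ref{main} in a
well-known case.

\begin{ex}
Fix a prime $\ell$, and let $G$ be the $ax+b$-group of the $\ell$-adic
numbers, with
\[
N=\Q_\ell,\qquad M=\Z_\ell,\qquad
Q=\Q_\ell^\times,\qquad R=\Z_\ell^\times.
\]
The Fourier transform takes $B$ to $C_0(\Q_\ell)$ and $p_M$ to
$\chi_{\Z_\ell}$. The $R$-orbits in $\Q_\ell$ are the level sets of the
valuation, so $B^R\cong C_0(\Z\cup\{+\infty\})$, with $Q/R\cong\Z$
acting by translation. The projections $p_s$ become the characteristic
functions of the intervals $[k,+\infty]$ for $k\in\Z$, and so $I=B^R$.
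Therefore $\theta$ identifies $p_HAp_H$ with the full corner of
$C_0(\Z\cup\{+\infty\})\times\Z$ cut out by $\chi_{[0,+\infty]}$.
\end{ex}

\begin{thebibliography}{99}

\bibitem{bew}
A.~Buss, S.~Echterhoff, and R.~Willett,
\emph{Exotic crossed products and the Baum--Connes conjecture},
J. Reine Angew. Math. \textbf{740} (2018), 111--159;
arXiv:1409.4332.

\bibitem{dixmier}
J.~Dixmier,
\emph{$C^*$-algebras},
North-Holland Mathematical Library, vol.~15, North-Holland, Amsterdam,
1977.

\bibitem{hecke}
S.~Kaliszewski, M.~B. Landstad, and J.~Quigg,
\emph{Hecke $C^*$-algebras, Schlichting completions, and Morita
equivalence},
Proc. Edinb. Math. Soc. \textbf{51} (2008), 657--695;
arXiv:math/0311222.

\bibitem{klq}
S.~Kaliszewski, M.~B. Landstad, and J.~Quigg,
\emph{Hecke $C^*$-algebras and semi-direct products},
Proc. Edinb. Math. Soc. \textbf{52} (2009), 127--153;
arXiv:math/0611548, whose numbering we follow.

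\bibitem{kq}
S.~Kaliszewski and J.~Quigg,
\emph{Landstad's characterization for full crossed products},
New York J. Math. \textbf{13} (2007), 1--10;
arXiv:math/0601559.

\bibitem{lln}
M.~Laca, N.~S. Larsen, and S.~Neshveyev,
\emph{Hecke algebras of semidirect products and the finite part of the
Connes--Marcolli $C^*$-algebra},
Adv. Math. \textbf{217} (2008), 449--488;
arXiv:math/0609316.

\bibitem{rieffel}
M.~A. Rieffel,
\emph{Induced representations of $C^*$-algebras},
Adv. Math. \textbf{13} (1974), 176--257.

\bibitem{rosenberg}
J.~Rosenberg,
\emph{Appendix to O.~Bratteli's paper on ``Crossed products of UHF
algebras''},
Duke Math. J. \textbf{46} (1979), 25--26.

\bibitem{tza}
K.~Tzanev,
\emph{Hecke $C^*$-algebras and amenability},
J. Operator Theory \textbf{50} (2003), 169--178.

\bibitem{williams}
D.~P. Williams,
\emph{Crossed products of $C^*$-algebras},
Mathematical Surveys and Monographs, vol.~134, Amer. Math. Soc.,
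Providence, RI, 2007.

\end{thebibliography}

\end{document}
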